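\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact critical rotation and polygonal vortex rings of Bose-Einstein condensates in a density-dependent gauge potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study the onset of vorticity in a trapped two-dimensional condensate whose rotation frequency depends on its own density, a system in which simulations have found rings of vortices. In the lowest Landau level we obtain the critical rotation frequency in closed form for every strength of the nonlinear rotation, by proving a sharp inequality valid for all wave functions. For negative nonlinear rotation the ground state just above threshold contains a regular polygon of $m$ singly quantized vortices. Every $m\ge3$ occurs, in an explicit interval of couplings, and we calculate the radius of the ring. We also prove that these rings persist in the full Gross-Pitaevskii equation at weak coupling.
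\end{abstract}
\maketitle

{\it Introduction. } A superfluid responds to fast enough rotation by admitting quantized vortices, and in atomic condensates these can be imaged and counted \cite{madison,abo,fetter}. Two basic questions are at what frequency the ground state first contains vortices, and in what pattern they appear. Linear stability theory answers neither, since a distant state can undercut the vortex-free one before any mode becomes soft.

Exact answers are possible at weak interaction, where the condensate lies in the lowest Landau level (LLL) \cite{butts}. For rigid-body rotation the threshold is tied to the linear yrast line \cite{yrast}. At the mean-field level G\'erard, Germain and Thomann \cite{ggt} gave a sufficient condition for the Gaussian to be the ground state. Schwinte \cite{schwinte} obtained the optimal condition, beyond which a single central vortex takes over. Vortex polygons have been constructed as bifurcating stationary states \cite{garcia}, and in a rapidly rotating hard-wall trap the vorticity is known to concentrate on a circle \cite{rougerie}.

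Synthetic gauge potentials can also depend on the atomic density \cite{edmonds13}, as experiments have demonstrated \cite{exp}. One consequence is a local rotation frequency $\Omega+\mathcal C|\psi|^2$ \cite{butera}. Edmonds and Nitta \cite{en} found numerically that for $\mathcal C<0$ the vortices leave the Abrikosov lattice and form rings. Later work treated Thomas-Fermi profiles and concentric rings \cite{edmonds21}, nucleation dynamics \cite{bhat}, collective modes \cite{boral25} and toroidal traps \cite{boral26}. In these studies the rings come from simulations. To our knowledge there has been no proof that a polygon minimizes the energy, and no rule for its number of vertices.

In this work we supply both in the weakly interacting regime. We find the exact LLL threshold for all $\mathcal C$, extending the optimal result at $\mathcal C=0$, and show that the single central vortex is replaced for $\mathcal C<0$ by an infinite sequence of polygons.

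\medskip
{\it Theoretical model. } In the oscillator units of a circular trap, with $\int|\psi|^2=1$ and $g>0$, the model of Ref.~\cite{en} is
\begin{equation}\label{gpe}
i\partial_t\psi=\big[\hat H_0-(\Omega+\mathcal C|\psi|^2)\hat L_z+g|\psi|^2\big]\psi,\qquad \hat H_0=\tfrac12(-\nabla^2+r^2).
\end{equation}
We introduce
\begin{equation}
\kappa=-\frac{\mathcal C}{2g},\qquad \nu=\frac{4\pi(1-\Omega)}{g},
\end{equation}
and write the energy that generates Eq.~\eqref{gpe} as
\begin{equation}\label{energy}
E=\langle\hat H_0-\Omega\hat L_z\rangle+\frac g{4\pi}I,\qquad I=2\pi\int\bar\psi^2(1+\kappa\hat L_z)\psi^2 .
\end{equation}
With $z=x+iy$, the LLL consists of the states $\psi=\sum_{j\ge0}c_j\chi_j=f(z)e^{-r^2/2}/\sqrt\pi$, where $\chi_j=z^je^{-r^2/2}/\sqrt{\pi j!}$. Vortices are the zeros of the entire function $f$. On these states $E=1+gF/4\pi$, with
\begin{equation}\label{F}
F=\nu\sum_j j|c_j|^2+\sum_{M\ge0}(1+\kappa M)|S_M|^2,\qquad
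S_M=2^{-M/2}\sum_{j+k=M}W_{jk}^{1/2}c_jc_k,\qquad W_{jk}=\binom{j+k}{j}.
\end{equation}
An LLL ground state is a global minimizer of $F$ among normalized states with $\sum j|c_j|^2<\infty$. Uniqueness is always meant up to a constant phase.

\medskip
{\it Ground states and vorticity. } The Gaussian $\chi_0$ has $F=1$. Set $\lambda_M=2^{2-M}(1+\kappa M)$ and $t_M=\frac12\sum_{j=1}^{M-1}W_{j,M-j}^{1/2}c_jc_{M-j}$. Then Eq.~\eqref{F} becomes
\begin{equation}\label{expand}
F-1=\sum_{M\ge1}\Big[\lambda_M|c_0c_M+t_M|^2+(\nu M-2)|c_M|^2\Big]+(1-|c_0|^2)^2 .
\end{equation}
Its quadratic part about $\chi_0$ is $\sum_{j\ge1}j(\nu-\nu_j)|c_j|^2$, where
\begin{equation}\label{nuj}
\nu_j=\frac{2(1-2^{1-j})}{j}-2^{2-j}\kappa,\qquad
\nu_{j+1}-\nu_j=2^{1-j}(\kappa-\kappa_j),\qquad
\kappa_j=\frac{2^j-j-2}{j(j+1)} .
\end{equation}
The numbers $\kappa_j=-\frac12,0,\frac14,\frac12,\frac56,\frac43,\dots$ increase strictly. Hence $\nu_c=\max_j\nu_j$ equals $\nu_m$ for $\kappa_{m-1}\le\kappa\le\kappa_m$, and equals $\nu_1$ for $\kappa\le\kappa_1$. Our first result is that no state, however far from the Gaussian, preempts this instability.

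\smallskip\noindent
{\bf Theorem 1.} {\it For every real $\kappa$, the Gaussian is an LLL ground state if and only if $\nu\ge\nu_c$, that is, if and only if}
\begin{equation}\label{Oc}
\Omega\le\Omega_c=1-\frac1{2\pi}\max_{j\ge1}\Big[\frac{1-2^{1-j}}{j}\,g+2^{-j}\mathcal C\Big].
\end{equation}
{\it It is the only one for $\nu>\nu_c$, and also for $\nu=\nu_c$ when $\kappa>0$. If $\max(\frac12,\nu_1)<\nu<\nu_2$, the only ground state is the central vortex $\chi_1$. If $\nu<\nu_1$, then $F$ is unbounded below.}
\smallskip

For $\kappa_{m-1}<\kappa<\kappa_m$ with $m\ge3$, define
\begin{equation}\label{tau}
\tau_k=\frac{\lambda_{km}}{2(\lambda_{km}+km\nu_c-2)}\quad(k\ge2),\qquad
\beta=(m\nu_c-1)\Big[1+\binom{2m}{m}\tau_2\Big],
\end{equation}
\begin{equation}\label{P}
P(t)=\sum_{k\ge1}p_kt^k,\qquad p_1=1,\qquad p_k=\tau_k\sum_{j=1}^{k-1}p_jp_{k-j}.
\end{equation}

\noindent
{\bf Theorem 2.} {\it Let $m\ge3$ and $\kappa_{m-1}<\kappa<\kappa_m$. For all sufficiently small $\delta=\nu_c-\nu>0$ the LLL ground state is unique up to rotation, and is invariant under rotation by $2\pi/m$. Its innermost vortices are exactly $m$ singly quantized ones, at the vertices of a regular polygon of radius $R$. Infinitely many concentric $m$-gons lie further out. As $\delta\to0$,}
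\begin{equation}\label{radius}
\langle\hat L_z\rangle\sim\frac{m^2\delta}{2\beta},\qquad R^{2m}\sim\frac{2(m-1)!\,\beta\,t_*^2}{\delta},
\end{equation}
{\it where $t_*\in(1-\tau_2,1)$ is the positive root of $P(t)=1$.}
\smallskip

The state just above $\Omega_c$ is therefore fixed by the ratio $\mathcal C/g$:
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$\mathcal C/g$ & $>1$ & $(0,1)$ & $(-\frac12,0)$ & $(-1,-\frac12)$ & $(-\frac53,-1)$ & $(-\frac83,-\frac53)$ & $(-2\kappa_m,-2\kappa_{m-1})$\\ \hline
state & unconfined & one vortex & triangle & square & pentagon & hexagon & $m$-gon
\end{tabular}
\end{center}
The deconfinement line $\Omega+\mathcal C/4\pi=1$ agrees with the weak-coupling limit of the variational dipole frequency of Ref.~\cite{boral25}.

Outside the LLL the minimization needs a cutoff. A packet of width $w\to0$ at unit distance from the axis, with angular momentum $k\propto w^{-2}$, has leading energy $k^2/2-{\rm const}\times\mathcal Ck/w^2$. This is unbounded below for any $\mathcal C\ne0$. We therefore minimize $E$ over the set $\mathcal S_K$ of all normalized states with $\langle\hat H_0\rangle\le K$, where $K>1$ may be arbitrarily large.

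\smallskip\noindent
{\bf Theorem 3.} {\it Fix $\kappa$ as in Theorem 2 and $K>1$. Fix $\nu$ either above $\nu_c$, or below and sufficiently close to it. For all sufficiently small $g$, $E$ attains its minimum over $\mathcal S_K$, and every minimizer is a stationary solution of Eq.~\eqref{gpe}. If $\nu>\nu_c$ it is vortex free. If $\nu<\nu_c$ it is exactly $m$-fold symmetric, and its innermost vortices are $m$ singly quantized ones forming a regular polygon, whose radius tends to $R$ as $g\to0$.}

\medskip
{\it Positive nonlinear rotation. } We now prove Theorem 1. The condition $\nu\ge\nu_c$ is necessary by Eq.~\eqref{expand}. The displaced Gaussian $f=e^{bz-|b|^2/2}$ has $F=1+(\nu-\nu_1)|b|^2$, which gives the last statement. Since $\partial F/\partial\nu>0$ except at $\chi_0$, the remaining statements about the Gaussian need only be proved at $\nu=\nu_c$.

For $\kappa\le0$ we adapt the two-body reasoning behind the yrast line \cite{yrast}. Let $J$ and $l$ be the center-of-mass and relative angular momenta in the state $\psi\otimes\psi$. Here $l$ is even, and we put $M=J+l$. The probability of $(J,l)=(M,0)$ is $|S_M|^2$, so $F=\langle\nu M/2+(1+\kappa J)\delta_{l0}\rangle$. In terms of the one-particle lowering operators $J-l=b_1^\dagger b_2+b_2^\dagger b_1$. Hence for $0<\alpha\le1$
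\begin{equation}\label{pos}
\big\langle(J-l)\alpha^{M-1}\big\rangle=2\Big|\sum_j\sqrt{j+1}\,\alpha^jc_{j+1}\bar c_j\Big|^2\ge0 .
\end{equation}
Using $\delta_{l0}\ge1-l/2$ and $\kappa J\delta_{l0}\ge\kappa J$, we obtain
\begin{equation}\label{easy}
F-1\ge\tfrac12(\nu-\nu_1)\langle J-l\rangle+(\nu-\nu_2)\langle l\rangle\ge0\qquad(\kappa\le0,\ \nu\ge\nu_c).
\end{equation}

Next let $\max(\frac12,\nu_1)<\nu<\nu_2$. Write $s=\frac12+\kappa>0$ and $\nu=\nu_2-s\eta$, so that $0<\eta<1$ and $\nu>s(1+\eta)$. We have $F[\chi_1]=\nu+s$. With $\alpha=1/(1+\eta)$, Eq.~\eqref{pos} gives $F-\nu-s\ge\langle X\rangle$, where
\[
X=\tfrac\nu2(M-2)+(1+\kappa J)\delta_{l0}-s-\tfrac s2(J-l)\alpha^{M-2}.
\]
For $l=0$, $X=\frac s2[M(1-\alpha^{M-2})-\eta(M-2)]$. This vanishes at $M=1,2$. It is positive at $M=0$ and, by Bernoulli's inequality, at $M\ge3$. For $l\ge2$, $X$ vanishes at $M=2$, equals $\frac12[\nu-s(2-\alpha)]>0$ at $M=3$, and is at least $\frac12(\nu-s)(M-2)>0$ at $M\ge4$. Each nonzero $c_j$ gives weight to $M=2j$, so $\chi_1$ is the only minimizer.

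\medskip
{\it Negative nonlinear rotation. } For a fixed state, $F$ is affine in $(\kappa,\nu)$. The graph of $\nu_c(\kappa)$ for $\kappa\ge0$ is a broken line with corners
\begin{equation}\label{corner}
\kappa=\kappa_m,\qquad \nu=\frac{2(m-1+2^{1-m})}{m(m+1)},\qquad m\ge2 .
\end{equation}
Equation \eqref{easy} covers $m=2$. It thus suffices to show at each corner with $m\ge3$ that $F\ge1$, with equality only at $\chi_0$. We derive the bounds for polynomial $f$, and they extend by continuity. The plan is to expand in the density $|f|^2$ and then absorb every interference term into terms that involve only occupations.

\smallskip
{\it (i) Density expansion.} Put $a_j=2^{-j/2}c_j$, $y_j=|a_j|^2$, $\sigma_j=1+2\kappa j$ and $\zeta=\sqrt2z$, so that $f=\sum a_j\zeta^j/\sqrt{j!}$. Let $H_{pq}$ be the complex Hermite polynomials, orthonormal for the weight $e^{-|\zeta|^2}/\pi$. They diagonalize the Dirichlet form of this weight, with eigenvalues proportional to $p+q$, and
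\[
\frac{\zeta^j\bar\zeta^k}{\sqrt{j!k!}}=\sum_i\binom ji^{1/2}\binom ki^{1/2}H_{j-i,k-i}.
\]
The coefficient of $H_{M0}$ in $f^2$ is $S_M$. The coefficient of $H_{d+p,p}$ in $|f|^2$ is $W_{dp}^{-1/2}U_{dp}$, where
\[
U_{dp}=\sum_{k}\binom kp W_{dk}^{1/2}a_{d+k}\bar a_k .
\]
The functions $f^2$ and $|f|^2$ have the same modulus, and $|\nabla f^2|^2=2\big|\nabla|f|^2\big|^2$. Therefore
\begin{equation}\label{dens}
I=\sum_{p\ge0}\sigma_{2p}U_{0p}^2+2\sum_{d\ge1}\sum_{p\ge0}\frac{\sigma_{d+2p}}{W_{dp}}|U_{dp}|^2 .
\end{equation}
By Vandermonde's identity and the normalization, the first sum plus $\nu\langle\hat L_z\rangle-1$ equals $\sum_{j,k\ge0}Q_{jk}y_jy_k$, with $Q_{00}=0$ and
\begin{equation}
Q_{jk}=W_{jk}\Big(1+\frac{4\kappa jk}{j+k}\Big)+h_{j+k},\qquad h_M=2^{M-1}(\nu M-2).
\end{equation}

In the second sum we discard $p\ge2$. To the terms $p=0,1$ we apply $\omega|U|^2\ge2v\,{\rm Re}(a_0\bar a_dU)-v^2y_0y_d/\omega$, with free real numbers $v=A_d$ and $v=-B_d$ respectively. Define
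\[
\rho_d(k)=A_d-B_dk,\qquad r_{jk}=\rho_j(k)+\rho_k(j),\qquad
\ell_d=\frac{(\sigma_d-A_d)^2}{\sigma_d}+\frac{(d+1)B_d^2}{\sigma_{d+2}} .
\]
With $\theta_{jk}=1$ for $j<k$ and $\theta_{jj}=\frac12$, the result is
\begin{equation}\label{master}
\frac{F-1}2\ge\sum_{d\ge1}(D_d-\ell_d)y_0y_d+\sum_{1\le j\le k}\theta_{jk}\Big[Q_{jk}y_jy_k-2|r_{jk}|\sqrt{W_{jk}\,y_0y_jy_ky_{j+k}}\Big].
\end{equation}
Here
\[
D_d=2(1+\kappa d)+h_d=2^{d-1}d(\nu-\nu_d)
\]
vanishes for $d=m,m+1$ and is positive otherwise. For $j,k\ge1$ and $M=j+k$ we also have $Q_{jk}\ge Q_{1,M-1}=D_M+(M-2)\sigma_1>0$.

\smallskip
{\it (ii) Absorbing the interference terms.} Split $r_{jk}=r'_{jk}+r''_{jk}$ and $Q_{jk}=Q'_{jk}+Q''_{jk}$, with $Q',Q''\ge0$. We bound the square root in Eq.~\eqref{master} by the arithmetic-geometric mean inequality. For the part $r'_{jk}$ we pair $y_0y_j$ with $Q'_{k,j+k}y_ky_{j+k}$. For the part $r''_{jk}$ we pair $y_0y_{j+k}$ with $\theta_{jk}Q''_{jk}y_jy_k$. No $Q'$ or $Q''$ is used twice, so
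\begin{equation}\label{Gamma}
\frac{F-1}2\ge\sum_{d\ge1}(D_d-\Gamma_d)y_0y_d,\qquad
\Gamma_d=\ell_d+\sum_{k\ge d}\frac{\theta_{dk}^2W_{dk}(r'_{dk})^2}{Q'_{k,d+k}}
+\sum_{\substack{1\le j\le k\\ j+k=d}}\frac{\theta_{jk}W_{jk}(r''_{jk})^2}{Q''_{jk}},
\end{equation}
where terms with zero numerator are omitted. We will arrange that
\begin{equation}\label{goal}
\Gamma_m=\Gamma_{m+1}=0,\qquad \Gamma_d<D_d\quad\text{for all other }d.
\end{equation}
This gives $F\ge1$. It also gives uniqueness. Indeed $Q''_{jj}$ enters only $\Gamma_{2j}$, so a small positive part of each $Q_{jj}$ can be left unused. Then $F-1\ge\sum_{j\ge1}\epsilon_jy_j^2$, with constants $\epsilon_j>0$ independent of $f$.

Let $n=\max(3,m-1)$. Apart from the changes stated below for $m=3,4$, we choose
\begin{itemize}
\item $\rho_d(k)=2\kappa(d-k)$ for $d<n$, and $\rho_d(k)=\sigma_d$ for $d\ge n$;
\item $r_{jk}=r'_{jk}$ for $j<n$, and $r_{jk}=r''_{jk}$ for $j\ge n$;
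\item $Q'_{jk}=\frac23Q_{jk}$ for $j<k\le2j$, and $Q'_{jk}=0$ otherwise.
\end{itemize}
The antisymmetry of $d-k$ cancels all interference among the low modes. We have $r_{jk}=0$ for $j\le k<n$, $r_{jk}=\sigma_j$ for $j<n\le k$, and $r_{jk}=\sigma_j+\sigma_k$ for $n\le j\le k$. Also $\ell_d=0$ for $d\ge n$.

\smallskip
{\it (iii) Two tail estimates.} Let $2\le k\le l$ and $M=k+l$. Under $(k,l)\to(k+1,l+1)$, $W_{kl}$ grows by a factor of at least $4(M+1)/(M+2)$, and $W_{kl}kl/M$ by at least $4(M+1)/M$. Since $4\kappa kl/M\ge1$ and $h_{M+2}>4h_M$, it follows that $Q_{k+1,l+1}\ge4Q_{kl}$. Hence $u_{jk}=W_{jk}/Q_{k,j+k}$ satisfies
\begin{equation}\label{ratio}
\frac{u_{j,k+1}}{u_{jk}}\le\frac{j+k+1}{4(k+1)}\le\frac n{2(n+1)}<\frac12\qquad(j<n\le k).
\end{equation}

Next, Eq.~\eqref{corner} gives $h_M>0$ for $M>2n$, and also for $M=2n$ when $m\ge5$. Whenever $h_{j+k}>0$ and $j\le k$ we have
\begin{equation}\label{QW}
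Q_{jk}\ge\sigma_jW_{jk}.
\end{equation}
So for $M>2n$ the pairs with $j\ge n$ contribute to $\Gamma_M$ at most
\begin{equation}
T_M=6(M-2n+1)(1+\kappa M)^2/\sigma_n .
\end{equation}
In this range $T_{M+1}/T_M\le\frac32(\frac87)^2<2<h_{M+1}/h_M$. Once $T_M<h_M$ holds it therefore holds for all larger $M$, and $h_M<D_M$.

\smallskip
{\it (iv) The corners $m\ge5$.} Here $\Gamma_d=0$ for $n\le d<2n$, which includes $d=m,m+1$. Equation \eqref{QW} gives $\Gamma_{2n}\le2\sigma_n<D_{2n}$. For $j<n$, summing with Eq.~\eqref{ratio} gives
\begin{equation}\label{low}
\Gamma_j\le\frac1{\sigma_j}+\frac{4\kappa^2(j+1)}{\sigma_{j+2}}+\frac{3(n+1)}{n+2}\sigma_j^2u_{jn}.
\end{equation}

For $m=5$ we have $\kappa=\frac56$, $\nu=\frac{13}{48}$ and $3(Q_{45},Q_{46},Q_{47})=(3514,6758,12398)$. Equation \eqref{low} bounds $\Gamma_1,\Gamma_2,\Gamma_3$ by $1.38,\,1.64,\,2.12$, while $D_1,D_2,D_3=\frac{31}{16},\frac{29}{12},\frac94$. The high modes are covered by $T_9<114<D_9=129$ and $T_{10}<205<h_{10}$.

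For $m\ge6$ we have $\kappa\ge\frac43$ and $1+\kappa m=(2^m-1)/(m+1)$. The high modes are covered by
\[
T_{2m-1}<12\cdot\tfrac{11}{10}\cdot2(1+\kappa m)<2^{m+2}<2^{2m-3}<h_{2m-1}.
\]
For the low modes, Eq.~\eqref{QW} gives $\sigma_ju_{jn}\le\binom{j+n}n/\binom{j+2n}n\le\binom{2n-1}n/\binom{3n-1}n$. The last ratio is $\frac9{143}$ at $n=5$. It is multiplied by $4(2n+1)^2/[3(3n+1)(3n+2)]<\frac23$ when $n$ increases by one. The last term of Eq.~\eqref{low} is thus below $\sigma_j/6$, and
\begin{equation}\label{low2}
\Gamma_j<\frac1{\sigma_j}+\frac16+\kappa\Big[\frac{2(j+1)}{j+2}+\frac j3\Big].
\end{equation}
This gives $\Gamma_1<2\kappa<D_1$ and $\Gamma_2<4\kappa-2<D_2$. For $j\ge3$ we use $D_m=D_{m+1}=0$ to write
\[
D_j=\big[2-2^{-i}(i+2)\big](1+\kappa j)-2^{-i}i(i+1)\kappa,\qquad i=m-j .
\]
If $3\le j\le m-3$, then $D_j\ge\frac{11}8+\kappa(\frac{11}8j-\frac32)$. If $j=m-2\ge5$, then $D_j=1+\kappa(j-\frac32)$. In both cases the constant term exceeds $1/\sigma_j+\frac16$, and the coefficient of $\kappa$ exceeds the bracket in Eq.~\eqref{low2}. In the remaining case, $m=6$ and $j=4$, we have $\Gamma_4<4.26<\frac{13}3=D_4$.

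\smallskip
{\it (v) The corner $m=4$.} Here $\kappa=\frac12$, $\nu=\frac5{16}$ and $(Q_{33},Q_{34},Q_{35},Q_{45},Q_{46})=(76,167,330,894,1794)$. We change only $\rho_3$, to $\rho_3(k)=(13-3k)/4$. Then $r_{13}=\frac12$, $r_{23}=\frac34$, $r_{33}=2$, and $r_{3k}=(17+k)/4<\sigma_3+\sigma_k$ for $k\ge4$, so the bound $T_M$ still applies. We have $\Gamma_4=\Gamma_5=0$. Summing the tails with ratio $\frac12$ gives
\begin{align*}
\Gamma_1&\le1+\tfrac38\cdot\tfrac4{167}+12\cdot\tfrac5{894}<1.08<\tfrac{21}{16}=D_1,\\
\Gamma_2&\le\tfrac{14}{15}+\tfrac{27}{32}\cdot\tfrac{10}{330}+27\cdot\tfrac{15}{1794}<1.19<\tfrac54=D_2,\\
\Gamma_3&=\tfrac{33}{64}<\tfrac34=D_3,\qquad \Gamma_6=\tfrac{40}{76}<4=D_6,\\
\Gamma_7&=3(\tfrac{21}4)^2\tfrac{35}{167}<18<21=D_7,\qquad
\Gamma_8\le3(\tfrac{11}2)^2\tfrac{56}{330}+10<74=D_8 .
\end{align*}
The remaining modes are covered by $T_9=181.5<208=h_9$.

\smallskip
{\it (vi) The corner $m=3$.} Here $\kappa=\frac14$, $\nu=\frac38$ and $(Q_{12},Q_{23},Q_{24},Q_{33},Q_{34},Q_{35})=(\frac32,20,43,58,135,289)$. We take $\rho_1(k)=1-3k/4$ and $\rho_2(k)=(3-k)/2$. Then $\ell_1=\frac{37}{60}$, $\ell_2=\frac38$ and
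\[
r_{11}=r_{12}=\tfrac12,\qquad r_{22}=1,\qquad r_{1k}=2-\tfrac k4,\qquad r_{2k}=\tfrac52\qquad(k\ge3).
\]
We change the splittings to $r'_{23}=1$, $r''_{23}=\frac32$, and $r_{2k}=r''_{2k}$ for $k\ge4$, with $Q'_{12}=\frac32$ and $Q'_{23}=Q''_{23}=10$. Then $\Gamma_3=\Gamma_4=0$, and
\begin{align*}
\Gamma_1&<\tfrac{37}{60}+\tfrac1{12}+\tfrac3{40}+\tfrac2{45}\sum_{i\ge0}\frac{(5-i)^2}{16\cdot2^i}=\tfrac78=D_1,\\
\Gamma_2&=\tfrac38+\tfrac9{172}+\tfrac{15}{289}<0.48<\tfrac12=D_2,\\
\Gamma_5&=\tfrac94<\tfrac52=D_5,\qquad \Gamma_6=\tfrac{1125}{172}+\tfrac{125}{29}<11<13=D_6 .
\end{align*}
The first inequality is strict because the ratio in Eq.~\eqref{ratio} is strictly below $\frac12$. For $M\ge7$ the pair $(2,M-2)$ adds at most $\frac{25}8$ to $T_M$, by Eq.~\eqref{QW}. Since $T_7+\frac{25}8=39.425<40=h_7$, the doubling argument of step (iii) covers these modes. This establishes Eq.~\eqref{goal} at every corner and completes the proof of Theorem 1.

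\medskip
{\it Vortex rings. } We turn to Theorem 2. For $\kappa,\nu>0$, a bound on $F$ bounds $\sum j|c_j|^2$. Minimizers therefore exist, by compactness in $\ell^2$ and Fatou's lemma. As $\delta\to0$ every limit of minimizers is a minimizer at $\nu_c$, and so equals $\chi_0$ by Theorem 1. Since $\nu\sum j|c_j|^2\le1-|c_0|^4$, the convergence also holds in the norm $(\sum(1+j)|c_j|^2)^{1/2}$. The global problem is thus reduced to a local one, which we treat by the standard Lyapunov-Schmidt method (see Refs.~\cite{ggt,garcia} for related bifurcations at $\mathcal C=0$).

Take $c_0>0$ and eliminate it by normalization. Then $F$ is real analytic in the above norm. Its Hessian is coercive in the modes $j\ne m$, because $\inf_{j\ne m}(\nu_c-\nu_j)>0$. By the implicit function theorem, at any nearby critical point these modes are unique analytic functions of $(c_m,\bar c_m,\nu)$. These functions respect the rotations $c_j\to e^{ij\vartheta}c_j$. Hence $c_j=0$ unless $m$ divides $j$, and $c_{km}$ contains only the monomials $c_m^{k+i}\bar c_m^{\,i}$. Cauchy's estimates then give $|c_{km}|\le(\Lambda|c_m|)^k$ for a fixed $\Lambda$.

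To fourth order in $c_m$, only $c_{2m}$ couples to it in Eq.~\eqref{expand}. Minimizing over $c_{2m}$ and using $\lambda_m=2-m\nu_c$ gives
\begin{equation}
F=1-m\delta|c_m|^2+\beta|c_m|^4+O(\delta|c_m|^4+|c_m|^6),
\end{equation}
an analytic function of $|c_m|^2$ and $\delta$. Since $\nu_c$ exceeds its value at the corner \eqref{corner}, we have $m\nu_c>1$. Thus $\beta>0$ and $0<\tau_k\le\tau_2<\frac12$. There is a single minimum, at $|c_m|^2\sim m\delta/2\beta$. This proves uniqueness, the symmetry and the formula for $\langle\hat L_z\rangle$.

To locate the vortices, rotate so that $c_m<0$ and put $t=|c_m|z^m/\sqrt{m!}$. At leading order in $c_m$, the equation for the mode $M=km$ with $k\ge2$ is
\[
(\lambda_M+M\nu_c-2)c_M=-\lambda_Mt_M .
\]
In terms of the Taylor coefficients in $t$, this is the recursion \eqref{P}. The bound on $c_{km}$ shows that $P$ is entire and that $f\to1-P(t)$, uniformly for bounded $t$.

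All $p_k$ are positive. So $P=1$ has exactly one positive root $t_*$, and it is simple. It is the only root in $|t|\le t_*$, since $|P(t)|<P(|t|)$ off the nonnegative real axis. The inequalities $t<P(t)<t+\tau_2P(t)^2$ for $t>0$ give $1-\tau_2<t_*<1$. By Hurwitz's theorem the zero of $f$ with smallest $|t|$ is unique and simple, and tends to $t_*$. Its $m$ preimages in $z$ form the polygon, and Eq.~\eqref{radius} follows.

Finally, $f$ is not a polynomial. If it had degree $N\ge1$, the equation for the mode $2N$ would give $c_0c_N^2=0$ (compare Ref.~\cite{ggt}). Since $|f|\le e^{r^2/2}$, it has order at most $2/m<1$ as a function of $z^m$. By Hadamard's theorem it has infinitely many zeros, which by symmetry form regular $m$-gons. This proves Theorem 2.

\medskip
{\it Beyond the lowest Landau level. } To prove Theorem 3 we use the norm $\|\psi\|_\Sigma^2=\langle\psi|\hat H_0|\psi\rangle$. We first check that $I$ is a continuous quartic form in this norm. For $Y=\|r|\psi|^3\|_2$, the Sobolev inequality $\|u\|_2\lesssim\|\nabla u\|_1$ and the Cauchy-Schwarz inequality give
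\[
Y\lesssim\|\psi\|_3^3+\|\nabla\psi\|_2\|r\psi\|_2^{1/2}Y^{1/2}.
\]
Hence $Y\lesssim\|\psi\|_\Sigma^3$ and $|I|\lesssim\|\psi\|_\Sigma^4$.

Let $\hat N_\pm=(\hat H_0-1\pm\hat L_z)/2$. The Landau level index is $\hat N_-=b_-^\dagger b_-$, with $b_-=\partial_{\bar z}+z/2$. Using $\hat L_z=r\partial_r+r^2-2\bar zb_-$ and integrating by parts, we find
\begin{align}
F_g&\equiv\frac{4\pi}g(E-1)=\nu\langle\hat N_+\rangle+\Big(\frac{8\pi}g-\nu\Big)\langle\hat N_-\rangle+I,\\
I&=2\pi\int(1-\kappa+2\kappa r^2)|\psi|^4-8\pi\kappa\,{\rm Re}\int\bar z|\psi|^2\bar\psi\,b_-\psi .\label{Ifull}
\end{align}

The LLL ground state lies in $\mathcal S_K$, and $F_g=F$ on it. Consider any states in $\mathcal S_K$ with $F_g\le\min F$, along a sequence $g\to0$. Since $I$ is bounded on $\mathcal S_K$, they have $\langle\hat N_-\rangle=O(g)$. A subsequence converges weakly in $\Sigma$, and strongly in $L^2$ and $L^4$, to an LLL state. The last term of Eq.~\eqref{Ifull} tends to zero, and Fatou's lemma applies to the $r^2$ term. The limit therefore minimizes $F$, and $\langle\hat N_+\rangle$ converges. So the convergence is strong in $\Sigma$.

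Now let $\nu<\nu_c$. Write $\psi=c_0\chi_0+c_m\chi_m+\xi$, with $\xi\perp\chi_0,\chi_m$ and $c_0>0$ fixed by normalization. At $\chi_0$, the part of $I$ quadratic in $\xi$ is
\[
q(\xi)=8\pi\langle\chi_0\xi|(1+\kappa\hat L_z)\chi_0\xi\rangle+4\pi\,{\rm Re}\int\chi_0^2\xi^2-2\|\xi\|_2^2 .
\]
Its symmetric bilinear form is bounded by a constant times $\|\xi\|_\Sigma\|\xi'\|_2$. Replacing $\xi$ by its LLL projection thus changes $q$ by at most a constant times $\|\xi\|_\Sigma\langle\hat N_-\rangle_\xi^{1/2}$. With $\gamma=\inf_{j\ne m}(\nu-\nu_j)>0$, the quadratic part of $F_g$ is at least
\[
\gamma\langle\hat N_+\rangle_\xi+\Big(\frac{8\pi}g-\nu\Big)\langle\hat N_-\rangle_\xi-{\rm const}\,\|\xi\|_\Sigma\langle\hat N_-\rangle_\xi^{1/2}\ \ge\ \frac\gamma4\|\xi\|_\Sigma^2
\]
for small $g$. The nonquadratic part does not depend on $g$ or $\nu$. Hence $F_g$ is uniformly convex in $\xi$ on a set $\mathcal N=\{|c_m|\le\epsilon,\ \|\xi\|_\Sigma\le\epsilon\}$ interior to $\mathcal S_K$. The same $\epsilon$ serves for all small $g$ and all $\nu$ near $\nu_c$.

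For each $c_m$ there is then exactly one minimizing $\xi$ in $\mathcal N$. Rotation by $2\pi/m$ preserves $c_m$, so it preserves this $\xi$. The minimum value is continuous in $c_m$, so $F_g$ attains its minimum over $\mathcal N$. Choose $\nu$ so close to $\nu_c$ that the LLL ground states are interior to $\mathcal N$. By the convergence shown above, for small $g$ every state of $\mathcal S_K$ with $F_g\le\min F$ is interior to $\mathcal N$, up to a phase. The minimizers over $\mathcal S_K$ therefore exist, are $m$-fold symmetric, and solve the stationary form of Eq.~\eqref{gpe} with bounded chemical potential.

In that equation $|\psi|^2\hat L_z\psi$ is locally bounded in $L^p$ for every $p<2$. Two applications of the elliptic $W^{2,p}$ estimate give uniform local $C^{1,1/2}$ bounds, so the convergence to the LLL ground states holds locally in $C^1$. Their $m$ innermost zeros are nondegenerate. They persist with unit winding, and no other zero appears in a slightly larger disc. By symmetry they form a regular polygon.

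For $\nu>\nu_c$ we include the mode $m$ in $\xi$, and the same argument gives a unique, hence axisymmetric, minimizer. The rotation terms vanish on axisymmetric states, so replacing $\psi$ by $|\psi|$ raises neither $E$ nor $\langle\hat H_0\rangle$. Thus $\psi\ge0$, and $\psi>0$ by the maximum principle. This proves Theorem 3.

\medskip
{\it Conclusions. } We have obtained the exact LLL critical frequency of a condensate under nonlinear rotation, and identified the state that follows it except at the isolated ratios $\mathcal C/g=-2\kappa_m$. For $0<\mathcal C<g$ a central vortex appears discontinuously. For $\mathcal C<0$ a regular polygon enters continuously from the dilute edge of the cloud, with a number of vertices that grows like $\log_2(|\mathcal C|/g)$. Equation \eqref{Ifull} shows that within the LLL the gauge potential acts as a position-dependent coupling $g+\mathcal C/2-\mathcal Cr^2$, so Theorems 1 and 2 also apply to a condensate whose scattering length has this profile.

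The results concern a circular trap at weak coupling, and the polygons are established close to threshold. They do not cover the strongly interacting parameters simulated in Ref.~\cite{en}. It would be interesting to follow the polygons into that regime, and to resolve the competition between $m$ and $m+1$ vortices at $\kappa=\kappa_m$.

\end{document}
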